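\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand*{\pc}[2][]{#1{p}_\mathrm{c}^{#2}}
\newcommand*{\prob}[1]{\mathbb{P}(#1)}
\newcommand*{\lem}[1]{Lemma~\ref{#1}}
\newcommand*{\thm}[1]{Theorem~\ref{#1}}
\DeclareMathOperator{\Cov}{Cov}

\title{The ballistic annihilation threshold follows from counting blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In three-speed ballistic annihilation, a proportion $p$ of the particles on a line
are stationary, the others move left or right, and particles which meet are destroyed.
Haslegrave proved that no particle survives if $p\leq 0.21699$, with a similar result
for a discretised version, and the threshold was later shown to be $1/4$.
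We give a short proof of Haslegrave's theorems, with $1/4$ in place of $0.21699$,
by counting the intervals whose end particles would collide if the interval were
left on its own. With a few more lines the same count shows that $1/4$ is sharp,
and that the discretised version also has a single critical probability.
\end{abstract}

\section{Introduction}
Place a particle at each point of a Poisson process on the real line, and give the
particles independent velocities, equal to $0$ with probability $p$ and to each of
$\pm1$ with probability $\frac{1-p}2$. A particle keeps its velocity until it meets
another, when both disappear. This is ballistic annihilation. In the discretised
version, due to Burdinski, Gupta and Junge \cite{BGJ}, the particles start from the
integers; three of them may then meet at once, in which case all three disappear.

The model comes from the physics literature, where Elskens and Frisch \cite{EF85}
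studied it with two velocities. For three velocities, the work of Krapivsky, Redner and
Leyvraz \cite{KRL95} and of Droz, Rey, Frachebourg and Piasecki \cite{DRFP} predicted
that stationary particles can survive precisely when $p>1/4$.

Write $\theta(p)$ for the probability that a given stationary particle is never
annihilated, and $\psi(p)$ for its discretised counterpart. No coupling is known which
makes these functions monotone, so one distinguishes
\[\pc-:=\inf\{p:\theta(p)>0\}\quad\text{and}\quad\pc+:=\sup\{p:\theta(p)=0\}\,,\]
and defines $\pc[\hat]-$ and $\pc[\hat]+$ from $\psi$ in the same way.
The first rigorous results \cite{DKJRSZ,ST17,BGJ} were upper bounds on these values.
The first lower bounds are due to Haslegrave \cite{H18}, who proved that $\theta(p)=0$
for $p\leq\frac{\sqrt{89}-9}2\approx0.21699$, that $\psi(p)=0$ for $p\leq1/5$, and that
above these respective values
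\begin{gather}
\theta(p)\leq\frac{16+49p+14p^2+p^3-(11+p)\sqrt{32p-23p^2+6p^3+p^4}}{32p}\,,\label{oldtheta}\\
\psi(p)\leq\frac{4p+1-3\sqrt{2p-p^2}}{2p}\,.\label{oldpsi}
\end{gather}

Sidoravicius and Tournier \cite{ST18} extended his argument to show that
$\pc-=\pc+=1/4$, and the two papers were combined in \cite{HST}. The method is to derive
a cubic equation for the probability that the origin is reached from the right. This
requires two joint probabilities: that the first particle runs into a stationary one and
the origin is reached, and that it does so and the origin is not reached. Each is found
by its own measure-preserving reversal of a random interval or, in the later treatment
of Junge and Lyu \cite{JL} (see also \cite{JORR}), by mass transport. Survival for
$p>1/4$ needs a further argument to select the correct root, based either on
superadditivity and continuity in $p$ or on a generating function.

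We prove Haslegrave's theorems without the cubic equation or either joint probability.
Call a run of consecutive particles a block if it is a single stationary particle, or if
its first and last members would collide were there no particles outside it. Let $b$ be
the expected number of blocks beginning at a given particle. A union bound shows that
survival requires $b\geq1$ (\lem{atleast}), and a direct count shows that
$b\leq\frac12+2p$ for the original process (\lem{count}). These two lemmas are all that
is needed. We then show that $b$ can never exceed $1$, which gives a short proof of
survival for $p>1/4$. Finally we deduce that $\pc[\hat]-=\pc[\hat]+$; this was left open
in \cite{HST,JL}, and we know of no earlier proof.

Several ingredients have appeared before. Blocks are the shapes in the ``skyline'' of
\cite{HST,HT}. In \cite{HST} the law of the skyline is found once the threshold is known,
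and the equality $b=1$ for $p>1/4$ is implicit there; our contribution is to start from
blocks and obtain the threshold from them. In \lem{count}, the use of reflection
corresponds to Lemma~1 of \cite{H18}, and \eqref{moving} is the simplest of the mass
transport identities in \cite{JL}. The same correction for triple collisions also appears
in \cite{JL}. The proofs below do not rely on any of these papers.

\section{Results}
We treat the two processes together. Label the particles $\bullet_i$, $i\in\mathbb Z$,
from left to right, with starting positions $x_i$ and $x_0=0$. The spacings
$x_{i+1}-x_i$ are independent exponential variables in the original process, and equal
$1$ in the discretised one. The law of the spacings and velocities is invariant under
reflection, and is invariant and ergodic under shifts of the labels.

To \emph{isolate} an interval of labels is to delete all other particles at time $0$.
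Disjoint intervals, each run in isolation, are independent; when run together, they
evolve as they would in isolation until particles from different intervals meet.
We use two standard observations (compare \cite{ST17,BGJ}).
\begin{itemize}
\item[(A)] Deleting the particles behind a moving particle does not change whether, or
with which particles, it collides. Indeed, they cannot catch it, nor reach anything ahead
of it while it lives.
\item[(B)] In the full process, almost surely every moving particle is annihilated.
Otherwise, by ergodicity and reflection, there would be a surviving right-mover starting
to the left of a surviving left-mover, which is impossible.
\end{itemize}

Let $T$ and $T'$ be the times at which the origin is first reached when $[1,\infty)$ and
$(-\infty,-1]$, respectively, are isolated. They are independent and identically
distributed. Set
\[q:=\prob{T<\infty}\quad\text{and}\quad\tau:=\prob{T=T'<\infty}\,.\]
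Equivalently, $q$ is the probability that some left-mover survives when $[1,\infty)$ is
isolated. We always have $\tau\leq q^2$. For the original process $\tau=0$, since a finite
value of $T$ is one of $x_1,x_2,\ldots$, and these have no atoms. If $\bullet_0$ is
stationary then it is hit at time $\min(T,T')$. It therefore survives with probability
$(1-q)^2$, which is $\theta(p)$ or $\psi(p)$ as the case may be, dies in a triple
collision with probability $\tau$, and dies in a two-particle collision with the
remaining probability $2q-q^2-\tau$.

An interval $[i,j]$ is a \emph{block} if either $i=j$ and $\bullet_i$ is stationary, or
$i<j$ and $\bullet_i$ collides with $\bullet_j$ (possibly in a triple collision) when
$[i,j]$ is isolated. Let $b_n$ be the probability that a given interval of $n$ labels is
a block, and let $b:=\sum_{n\geq1}b_n$.

\begin{lemma}\label{atleast}If $q<1$ then $b\geq1$.\end{lemma}
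\begin{proof}
Isolate $[1,\infty)$ and suppose that no left-mover survives. If $\bullet_1$ is
annihilated, let $n$ be the largest label involved in its collision. If it survives, then
by (A) and (B) it is almost surely stationary, and we let $n=1$. In either case no
particle of $[1,n]$ ever meets one of $[n+1,\infty)$, since those between $\bullet_1$ and
$\bullet_n$ are enclosed by them. So both intervals evolve as in isolation. Hence $[1,n]$
is a block, and no left-mover survives when $[n+1,\infty)$ is isolated. For each fixed $n$
these two events are independent, so the union bound gives
\[1-q\leq\sum_{n\geq1}b_n(1-q)\,.\qedhere\]
\end{proof}

\begin{lemma}\label{count}$2b=1+p(1+q)^2+p\tau$.\end{lemma}
\begin{proof}
Call a collision \emph{head-on} if it involves two moving particles; this includes triple
collisions. Let $a$ be the probability that, in the full process, $\bullet_0$ moves right
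and dies in a head-on collision.

We sort the blocks $[0,n]$ by the velocities of their ends. The case $n=0$ contributes $p$
to $b$. By (A), $[0,n]$ is a block with end velocities $(0,-1)$ exactly when $\bullet_0$
is stationary and is hit by $\bullet_n$ with $[0,\infty)$ isolated. Summing over $n$,
these blocks contribute $pq$. By reflection, so do those with end velocities $(+1,0)$.
By (A) applied at both ends, $[0,n]$ is a block with end velocities $(+1,-1)$ exactly when
$\bullet_0$ and $\bullet_n$ have these velocities and collide in the full process, so these
blocks contribute $a$. Thus
\begin{equation}b=p+2pq+a\,.\label{blocks}\end{equation}

To find $a$, let $m(i,j)$ be the probability that, in the full process, $\bullet_i$ is
moving, $\bullet_j$ is stationary, and they meet in a two-particle collision. By shift
invariance,
\[\sum_{j\in\mathbb Z}m(0,j)=\sum_{j\in\mathbb Z}m(-j,0)=p(2q-q^2-\tau)\,.\]
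By (B), if $\bullet_0$ moves then it dies either in this way or head-on, so
\begin{equation}1-p=p(2q-q^2-\tau)+2a\,.\label{moving}\end{equation}
Eliminating $a$ between \eqref{blocks} and \eqref{moving} gives the result.
\end{proof}

Together the lemmas say that, for either process,
\begin{equation}q<1\quad\text{implies}\quad p(1+q)^2+p\tau\geq1\,.\label{key}\end{equation}
Both of Haslegrave's theorems follow, the second in the stronger form of \cite{ST18}.

\begin{theorem}\label{discrete}We have $\psi(p)=0$ for $p\leq1/5$, and \eqref{oldpsi}
holds for $p>1/5$.\end{theorem}
\begin{proof}
If $q<1$, then \eqref{key} and $\tau\leq q^2$ give $p(1+2q+2q^2)\geq1$. This forces
$p>1/5$ and $q\geq\rho:=\bigl(\sqrt{2p-p^2}-p\bigr)/(2p)$, whence $\psi(p)\leq(1-\rho)^2$,
which is \eqref{oldpsi}. If $q=1$ then $\psi(p)=0$ and the bound is trivial.
\end{proof}

\begin{theorem}\label{original}We have $\theta(p)=0$ for $p\leq1/4$, and
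$\theta(p)\leq(2-p^{-1/2})^2$ for $p>1/4$. Moreover, \eqref{oldtheta} holds for
every $p>0$.\end{theorem}
\begin{proof}
If $q<1$, then \eqref{key} and $\tau=0$ give $p(1+q)^2\geq1$. This forces $p>1/4$ and
$q\geq p^{-1/2}-1$, proving the first sentence.

The right-hand side of \eqref{oldtheta} is $(1-\rho)^2$, where now $\rho$ is the positive
root of $G(x):=px^2+\frac{3p+p^2}4x-\frac{1-p}2$, so we may again assume that $q<1$.
The origin is reached whenever $\bullet_1$ moves left, so $q\geq\frac{1-p}2$ and
\[G(q)=\frac{p(1+q)^2-1}2+\frac{pq}2\Bigl(q-\frac{1-p}2\Bigr)\geq0\,.\]
Hence $q\geq\rho$, as required.
\end{proof}

This completes the proof of the results of \cite{H18}. The rest of the paper concerns the
opposite direction, for which one more lemma suffices. It is a form of the Kraft--McMillan
inequality for uniquely decodable codes, and we follow Karush's proof \cite{Kar61} of that
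inequality.

\begin{lemma}\label{atmost}For every $p$ we have $b\leq1$.\end{lemma}
\begin{proof}
Suppose that $[1,\ell]$ is partitioned into blocks, and isolate it. The particles of an
isolated block $[i,j]$ never leave $[x_i,x_j]$, so different blocks of the partition do
not interact. The partition can therefore be read off from left to right: the block
beginning at $i$ ends at the largest label involved in the collision of $\bullet_i$, or at
$i$ if there is no such collision. Thus $[1,\ell]$ has at most one partition into blocks,
and by independence, for all $k,N\geq1$,
\[\Bigl(\sum_{n=1}^Nb_n\Bigr)^k\leq\sum_{\ell=1}^{kN}\;\sum_{n_1+\cdots+n_k=\ell}
b_{n_1}\cdots b_{n_k}\leq kN\,.\]
Take $k$th roots, and let first $k$ and then $N$ tend to infinity.
\end{proof}

\begin{theorem}\label{sharp}For either process, $q<1$ if and only if $p(4+\tau)>1$.
For $p>1/4$ we have $\theta(p)=(2-p^{-1/2})^2$.\end{theorem}
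\begin{proof}
By the three lemmas, $p(1+q)^2+p\tau\leq1$, with equality if $q<1$. So $p(4+\tau)\leq1$ if
$q=1$, and $p(4+\tau)>1$ if $q<1$. When $\tau=0$ the equality reads $q=p^{-1/2}-1$.
\end{proof}
\begin{remark}The formula for $\theta(p)$ is the main theorem of \cite{ST18}; see also
Theorem~1 of \cite{HST}.\end{remark}

For the discretised process $\tau$ depends on $p$, but too weakly to allow more than one
transition. To show this we use cyclic shifts, in the manner of Dvoretzky and Motzkin
\cite{DM47}, and the standard covariance formula for the derivative of a probability.

\begin{theorem}\label{single}$\pc[\hat]-=\pc[\hat]+\leq0.242$.\end{theorem}
\begin{proof}
We have $\tau=\sum_{n\geq1}d_n^2$, where $d_n:=\prob{T=n}$. By (A), $T=n$ exactly when
$\bullet_n$ is the unique surviving left-mover with $[1,n]$ isolated; call such a sequence
of $n$ velocities \emph{good}. If a good sequence is repeated periodically along
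$\mathbb Z$, the surviving left-mover of each copy separates it from the copies behind it.
So the copies never interact, and the surviving left-movers are precisely those labelled by
multiples of $n$. It follows that at most one of the $n$ cyclic shifts of any sequence is
good. Hence $nd_n=\prob{C_n}$, where $C_n$ is the event that some cyclic shift of the
velocities on $[1,n]$ is good. In particular $d_n\leq1/n$.

Let $S$ be the number of stationary particles in $[1,n]$. Each sequence has probability
$p^S\bigl(\frac{1-p}2\bigr)^{n-S}$, so differentiating in $p$ and applying the
Cauchy--Schwarz inequality gives
\[n|d_n'|=\frac{|\Cov(\mathbf 1_{C_n},S)|}{p(1-p)}\leq\frac12\sqrt{\frac n{p(1-p)}}\,.\]
For $0<p\leq1/2$ we obtain $(pd_n^2)'\geq-2pd_n|d_n'|\geq-n^{-3/2}$. Since
$\sum_{n\geq1}n^{-3/2}<4$, the function $p(4+\tau)=4p+\sum_{n\geq1}pd_n^2$ is increasing
on $[0,1/2]$, and it clearly exceeds $1$ on $[1/2,1]$. By \thm{sharp},
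$\pc[\hat]-=\pc[\hat]+$. Finally $\tau\geq d_1^2=(1-p)^2/4$, which makes $p(4+\tau)>1$
at $p=0.242$.
\end{proof}

In summary, we have shown that
\[\pc-=\pc+=0.25\]
and
\[0.2\leq\pc[\hat]-=\pc[\hat]+\leq0.242\,.\]
The numerical bounds of \cite{HST} place the latter threshold between $0.2354$ and
$0.2406$. We do not know a closed form for it, or for $\tau$.

\end{document}
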